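\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Tscr}{\mathcal{T}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\iss}{iss}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\sloppy

\title{Smooth moduli spaces of semistable quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth moduli space of $\theta$-semistable representations of a quiver without
oriented cycles is a product of fine moduli spaces and of toric fivefolds from an explicit finite
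list. The moduli space of five weighted lines in $\PP^3$ shows that the fivefolds cannot be left out.
\end{abstract}

\maketitle

\section{Introduction.}

Let $Q$ be a quiver without oriented cycles, $\alpha$ a dimension vector and $\theta$ a weight with
$\theta(\alpha)=0$. The moduli space $M^{ss}_{\alpha}(Q,\theta)$ of \cite{King} is a normal complex
projective variety whose points are the direct sums of $\theta$-stable representations. We call it
{\em fine} if $\alpha$ is indivisible and all its points are stable, in which case it is smooth.
Near any other point, J.~Adriaenssens and L.~Le~Bruyn \cite{AL} describe the moduli space by a local
quiver, and R.~Bocklandt's classification \cite{Bocklandt} then decides whether that point is
smooth. This test does not say which projective varieties pass it everywhere. Smoothness has been
worked out for Kronecker quivers in the cases considered in \cite{AL}, for the quivers of torus knot
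groups \cite{ABV} and for tame quivers \cite{Domokos}, and the toric case $\alpha=(1,\hdots,1)$ is
studied in \cite{AvS} and \cite{DJ}. Here we treat all $Q$, $\alpha$ and $\theta$.

To see what can happen, let $Q_5$ be the quiver with five sources, each joined by one arrow to a
common sink. Representations of dimension vector $\beta=(1,1,1,1,1;2)$ describe five points on
$\PP^1$. For $\theta=(-2,-1,-1,-1,-1;3)$ the moduli space is $\PP^2$, and four of its points are not
stable. They are invisible in the variety, which is also a fine moduli space of the quiver with two
vertices and three arrows. Now double the dimension vector. A general representation of dimension
vector $2\beta$ is given by $4\times 2$ matrices $A_1,\hdots,A_5$ and describes five lines in $\PP^3$.
The semi-invariants form a polynomial ring on the ten determinants
\[
y_{ij}=\det\,(A_i \mid A_j),
\]
so the moduli spaces are toric fivefolds. For suitable $\theta$ they are smooth, although a whole
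divisor consists of non-stable points. This time no other quiver presents them as fine moduli spaces.

We will prove that these are essentially the only two ways in which a non-stable point can be smooth.
By a {\em setting} we mean a triple $(Q,\alpha,\theta)$ such that all entries of $\alpha$ are positive
and there is a $\theta$-stable representation of dimension vector $\alpha$. Its moduli space has
dimension $1-\chi_Q(\alpha,\alpha)$, where $\chi_Q$ is the Euler form. The setting is {\em special} if
\[
\alpha=2\beta \quad\text{with}\quad \chi_Q(\beta,\beta)=-1 .
\]

\begin{theorem}\label{thmA}
The moduli space of any setting is isomorphic to that of a setting $(Q',\alpha',\theta')$, with
$\gcd(\alpha')=\gcd(\alpha)$, whose smooth points are exactly
\begin{enumerate}
\item the stable representations and,
\item in the special case $\alpha'=2\beta'$, the sums of two stable representations of dimension
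vector $\beta'$.
\end{enumerate}
\end{theorem}

This is a counterpart for quivers of the theorem of M.~S.~Narasimhan and S.~Ramanan \cite{NR} on
vector bundles over a curve, where rank two and even degree in genus two form the exception. There are
two steps in the proof. With local quivers we analyse the hypersurfaces in the representation space
which contain no stable point. We then remove them, one at a time, by passing to perpendicular
categories. Reductions at a single vertex or arrow were used earlier for affine quotients in
\cite{Bocklandt} and \cite{BLV}, and in the toric case in \cite{AvS}. The link between hypersurfaces
and perpendicular categories goes back to A.~Schofield \cite{Sch91} and to H.~Derksen and J.~Weyman
\cite{DW11}.

\begin{theorem}\label{thmB}
Let $M$ be the moduli space of a setting $(Q,\alpha,\theta)$.
\begin{enumerate}
\item If $\alpha$ is indivisible, then $M$ is smooth if and only if it is $\Q$-factorial, if and only
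if it is isomorphic to a fine moduli space.
\item If the setting is special, then $M$ is smooth if and only if it is $\Q$-factorial. In that case
$M$ is one of the finitely many toric fivefolds described in theorem~\ref{list}.
\item In all other cases $M$ is singular.
\end{enumerate}
Consequently every smooth $M^{ss}_{\alpha}(Q,\theta)$, with or without stable points, is a product of
fine moduli spaces and of such fivefolds.
\end{theorem}

In particular all smooth moduli spaces are rational, as the fine ones are by \cite{Sch01}. The
fivefolds are built from six toric varieties, one for each del Pezzo surface of degree at least five.
We do not determine which members of the finite list actually occur. In the last section we prove that
at least one occurs which is not isomorphic to any fine moduli space.

\section{Semi-invariants and local quivers.}

In this section we fix notation and collect the results we need. The group
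$GL(\alpha)=\prod_i GL_{\alpha_i}$ acts on the representation space $\rep_{\alpha}Q$. A weight $\sigma$
is an integral linear form on dimension vectors, and we use the same letter for the character
$\prod_i\det(g_i)^{\sigma_i}$. The weights vanishing on $\alpha$ form a lattice $\alpha^{\perp}$, which
grades the ring of semi-invariants
\[
SI(Q,\alpha)=\bigoplus_{\sigma} SI(Q,\alpha)_{\sigma},\qquad
SI(Q,\alpha)_{\sigma}=\{\,f \mid f(g.V)=\sigma(g)f(V)\,\}.
\]
A representation $V$ with $\theta(V)=0$ is $\theta$-semistable if $\theta(W)\geq 0$ for all
subrepresentations $W$, and $\theta$-stable if equality holds only for $0$ and $V$. By \cite{King}, $V$
is semistable if and only if some semi-invariant of weight $n\theta$ with $n>0$ is non-zero at $V$, and
we have the quotient map
\[
\pi:\rep^{ss}_{\alpha}Q\longrightarrow M^{ss}_{\alpha}(Q,\theta)=\Proj\bigoplus_n SI(Q,\alpha)_{n\theta}.
\]
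For a one-parameter subgroup $\lambda$ write $\sigma(\lambda(t))=t^{\langle\sigma,\lambda\rangle}$. If
$f$ has weight $\sigma$, then clearly
\begin{equation}\label{limit}
f(V)\neq 0 \ \text{ and } \lim_{t\to 0}\lambda(t).V \text{ exists}\quad\Longrightarrow\quad
\langle\sigma,\lambda\rangle\geq 0 .
\end{equation}

Let $Z_{\gamma}\subset\rep_{\alpha}Q$ be the set of representations having a subrepresentation of
dimension vector $\gamma$. It is closed and irreducible. Indeed, it is the image under a proper map of
the variety of pairs $W\subset V$, which is irreducible of dimension
$\dim\rep_{\alpha}Q+\chi_Q(\gamma,\alpha-\gamma)$. We have $Z_{\gamma}=\rep_{\alpha}Q$ if and only if
$\Ext^1(W,W')=0$ for some $W,W'$ of dimension vectors $\gamma,\alpha-\gamma$, see \cite{Sch92}. This
condition passes to multiples. Hence if $k\beta$ is the dimension vector of a $\theta$-stable
representation, then so is $\beta$.

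For a representation $E$ of dimension vector $\epsilon$ with $\chi_Q(\epsilon,\alpha)=0$ there is a
determinantal semi-invariant $c^E$ of weight $-\chi_Q(\epsilon,-)$, which vanishes at $V$ exactly when
$\Hom(E,V)\neq 0$. We use the following facts.
\begin{itemize}
\item The $c^E$ span $SI(Q,\alpha)$. If $E'\subset E$ and $\chi_Q(E',\alpha)=0$, then
$c^E=c^{E'}c^{E/E'}$ up to a non-zero scalar. Moreover
\[
\dim SI(Q,\alpha)_{-\chi_Q(\epsilon,-)}=\dim SI(Q,\epsilon)_{\chi_Q(-,\alpha)},
\]
see \cite{DW00}.
\item If this dimension is $1$ for $(\epsilon,\alpha)$, then it is $1$ for all $(p\epsilon,q\alpha)$.
This is the generalized Fulton conjecture, proved in \cite{DW11}.
\item If $\Hom(E,E)=\C$ and $\Ext^1(E,E)=0$, then the category $E^{\perp}$ of all $V$ with
$\Hom(E,V)=\Ext^1(E,V)=0$ is the category of representations of a quiver $Q'$ without oriented cycles
and with one vertex less. The inclusion is exact and identifies the lattice of dimension vectors of
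$Q'$ with a direct summand of that of $Q$, preserving the Euler form. If $c^E\neq 0$ and $\alpha'$
corresponds to $\alpha$, then by \cite{Sch91}
\begin{equation}\label{perp}
\{\,V\in\rep_{\alpha}Q \mid c^E(V)\neq 0\,\}\simeq GL(\alpha)\times^{GL(\alpha')}\rep_{\alpha'}Q'.
\end{equation}
\end{itemize}

Next we recall the local quiver of \cite{AL}. A point $\xi$ of the moduli space corresponds to the closed
orbit of
\[
V_{\xi}=W_1^{\oplus m_1}\oplus\hdots\oplus W_l^{\oplus m_l},
\]
with distinct stable summands $W_i$ of dimension vectors $\beta_i$. The stabilizer of $V_{\xi}$ is
$G=GL(m)$. Choose a $G$-stable complement $N$ to the tangent space of the orbit. Then
$N=\rep_m Q_{\xi}$, where $Q_{\xi}$ has $l$ vertices and $\delta_{ij}-\chi_Q(\beta_i,\beta_j)$ arrows
from $i$ to $j$. By Luna's theorem \cite{Luna}, over a neighborhood of the origin of
$\iss_m Q_{\xi}=N/\!\!/G$ the map
\[
GL(\alpha)\times^G N\longrightarrow\rep_{\alpha}Q,\qquad (g,v)\mapsto g.(V_{\xi}+v),
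\]
is the pullback along $\pi$ of an \'etale map to the moduli space. There $V_{\xi}+v$ is stable if and
only if $v$ is simple. More generally, the closed orbit over $\pi(V_{\xi}+v)$ has the same stabilizer as
the semi-simplification of $v$.

We call $\xi$ {\em proportional} if all $\beta_i$ are rational multiples of $\alpha$. Equivalently, all
weights in $\alpha^{\perp}$ are trivial on $G$. The other points form a closed set, the image of the
$Z_{\gamma}$ with $\theta(\gamma)=0$ and $\gamma\notin\Q\alpha$. Let $T$ be the torus with character
lattice $\alpha^{\perp}$ and let $Y=\Spec SI(Q,\alpha)$. The moduli space is the quotient by $T$ of the
open set $Y^{ss}$.

\begin{lemma}\label{torsor}
Near a proportional point, $Y^{ss}\rightarrow M^{ss}_{\alpha}(Q,\theta)$ is a trivial principal
$T$-bundle.
\end{lemma}

\begin{proof}
Take $h$ of weight $n\theta$ with $h(V_{\xi})\neq 0$. For $\sigma\in\alpha^{\perp}$ the function
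$g.V_{\xi}\mapsto\sigma(g)$ is well defined on a closed orbit in the affine set $\{h\neq 0\}$. So it
extends to a semi-invariant $u_{\sigma}$ on that set. Inverting $u_{\sigma}u_{-\sigma}$ for $\sigma$ in
a basis, we obtain a ring of Laurent polynomials over its part of weight zero.
\end{proof}

Finally, the unstable locus is a finite union of smooth, irreducible, locally closed
Harder--Narasimhan strata, which are also the strata of geometric invariant theory \cite{Hoskins}. Let
$0=V_0\subset V_1\subset\hdots\subset V_r=V$ be the filtration of an unstable $V$, with factors of
dimension vectors $d_1,\hdots,d_r$. Then $\theta(V_t)<0$ and $\Hom(V_t,V/V_t)=0$ for $0<t<r$. The
optimal one-parameter subgroup $\lambda$ acts on the factors with weights $k_1>\hdots>k_r$ and has
$\langle\theta,\lambda\rangle<0$. The limit $\overline{V}=\lim\lambda(t).V$ lies in the same stratum.
The normal space to the stratum at $\overline{V}$ is a sum over $s<t$ of spaces of dimension
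$-\chi_Q(d_s,d_t)$, on which $\lambda$ has the negative weight $k_t-k_s$.

The method of the next lemma is that of \cite{BBFPR}, see also \cite{BP}. We give the proof because we
need it in the presence of non-stable points.

\begin{lemma}\label{vanishing}
Suppose that the unstable locus of a setting has codimension at least two. Then the
$GL(\alpha)$-invariant part of
\[
H^p(\rep^{ss}_{\alpha}Q,\ \Oscr\otimes\Hom(\C^{\alpha_i},\C^{\alpha_j}))
\]
is zero for $p>0$. For $p=0$ it has the paths from $i$ to $j$ as a basis.
\end{lemma}

\begin{proof}
By Teleman's theorem \cite{Teleman}, the invariant cohomology with coefficients in a
$GL(\alpha)$-module equals that of $\rep_{\alpha}Q$ provided that, for every stratum, the weights of
$\lambda$ on the module are smaller in absolute value than its weight $\eta$ on the determinant of the
conormal space. Here
\[
\eta=\sum_{0<t<r}(k_t-k_{t+1})\,c_t \qquad\text{with}\qquad c_t=-\chi_Q(V_t,V/V_t).
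\]
Let $\gamma$ be the dimension vector of $V_t$. As $\Hom(V_t,V/V_t)=0$, the variety of pairs is
generically finite over $Z_{\gamma}$, so $Z_{\gamma}$ has codimension $c_t$. It consists of unstable
points, whence $c_t\geq 2$. Therefore $\eta>k_1-k_r$ and the theorem applies. On $\rep_{\alpha}Q$ the
invariant sections are spanned by the paths \cite{LP}, and these are independent because $Q$ has no
oriented cycles and all $\alpha_i>0$.
\end{proof}

For a fine moduli space $M$ with universal bundles $U_i$ there is an exact sequence
\[
0\rightarrow\Oscr\rightarrow\bigoplus_i U_i^*\otimes U_i\rightarrow
\bigoplus_{a:i\to j}U_i^*\otimes U_j\rightarrow T_M\rightarrow 0 .
\]
If the lemma applies, we obtain as in \cite{BBFR}
\begin{equation}\label{fields}
H^1(M,T_M)=0,\qquad
H^0(M,T_M)=\Big(\bigoplus_{a:i\to j}\C\{\text{paths } i\to j\}\Big)\Big/(\C^{Q_v}/\C),
\end{equation}
where $Q_v$ is the set of vertices, whose scalars rescale the arrows.

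\section{Removable hypersurfaces.}

In this section we pass from any setting to one in which the non-stable locus is as small as possible.
Let $D\subset\rep_{\alpha}Q$ be an irreducible hypersurface without $\theta$-stable points. It is a
component of the non-stable locus, so its equation $f$ is a semi-invariant, say of weight $\sigma$. We
call $D$ {\em removable} if for a dense set of $V\in D$ there is a one-parameter subgroup $\lambda$ such
that
\[
\lim_{t\to 0}\lambda(t).V \text{ exists},\qquad \langle\theta,\lambda\rangle\leq 0,\qquad
\langle\sigma,\lambda\rangle<0 .
\]

\begin{proposition}\label{removable}
$D$ is removable, unless the setting is special and $D=Z_{\beta}$.
\end{proposition}

\begin{proof}
Assume first that $D$ has no semistable point. Then it is the closure of a Harder--Narasimhan stratum.
For $V$ in this stratum, $D$ is smooth at $\overline{V}$, so $df$ is a non-zero linear form on the normal
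line at $\overline{V}$. Hence $\langle\sigma,\lambda\rangle$ is the weight of the optimal $\lambda$ on
this line, which is negative.

Now assume that $D$ has semistable points. Let $\xi$ be the image of a general one, so that
$V_{\xi}\in D$. As stable points are dense, $N=\rep_mQ_{\xi}$ contains simple representations and
$Q_{\xi}$ is strongly connected. Let $H\subset N$ be an irreducible component through $0$ of the zero set
of $f(V_{\xi}+v)$. Then $GL(\alpha).(V_{\xi}+H)$ is dense in $D$. By the choice of $\xi$, the
semi-simplification of a general $v\in H$ has a stabilizer isomorphic to $G$. So the
semi-simplification of every $v\in H$ is fixed by $G$, and in particular has only one-dimensional
summands.

It follows that there is a vertex $i$ of $Q_{\xi}$ at which every $v\in H$ has a one-dimensional
subrepresentation. The representations with this property form an irreducible, closed, proper subset of
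$N$, which must therefore be $H$. We claim that $m_i=1$. Suppose $m_i\geq 2$. If $l=1$, then $H$ contains
tuples of diagonal matrices which are not scalar. If $l\geq 2$, then $Q_{\xi}$ has an oriented cycle
through at least two vertices, without repetitions, and $H$ contains a direct sum of a simple
representation supported on this cycle and of vertex representations. Both are impossible.

So $H$ is defined by the vanishing of all arrows, other than loops, which leave $i$. As $H$ has
codimension one, there is just one such arrow $a:i\to u$, we have $m_u=1$, and $H=\{v_a=0\}$. Every
oriented cycle without repetitions which is not a loop passes through $a$. Since $Q_{\xi}$ is strongly
connected, $a$ is also the only arrow other than a loop which enters $u$.

Let $B$ be the set of arrows obtained from all the components $H$. Near $0$ the function
$f(V_{\xi}+v)$ is a unit times $\prod_{a\in B}v_a$. Hence $\sigma$ restricts on $G$ to the weight of this
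monomial, whereas $\theta$ is trivial on $G$. Suppose that some $a\in B$ ends at a vertex $u$ where no
arrow of $B$ starts. Let $\lambda(t)\in G$ be $t^{-1}$ at $u$ and the identity elsewhere. Then the limit
exists for all $v$ with $v_a=0$, and $\langle\sigma,\lambda\rangle=-1$. So $D$ is removable.

In the remaining case, following the arrows of $B$ shows that all $m_i=1$ and that $Q_{\xi}$ is, apart
from loops, an oriented cycle of length $l\geq 2$ whose arrows $a_j:j\to j+1$ all belong to $B$. When
$v_{a_j}=0$, the representation $V_{\xi}+v$ has a subrepresentation of dimension vector $\beta_j$. Hence
$D=Z_{\beta_j}$ for every $j$. Fix $i$ and take $v$ zero on $a_i$ and on the loops, and non-zero on the
other arrows. Then $V_{\xi}+v\in D$ is an iterated extension of the $W_j$ in which any two consecutive
factors form a non-split extension. So it is uniserial, with socle $W_i$, in the category of semistable
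representations. Its subrepresentation of dimension vector $\beta_j$ contains $W_i$, whence
$\beta_i\leq\beta_j$ for all $i$ and $j$.

Thus all $\beta_i$ are equal to one vector $\beta$, and there are $-\chi_Q(\beta,\beta)$ arrows from any
vertex of $Q_{\xi}$ to any other. For an oriented cycle this forces $l=2$ and $\chi_Q(\beta,\beta)=-1$.
\end{proof}

\begin{proposition}\label{remove}
If $D$ is removable, then $f=c^E$ up to a scalar, for some $E$ with $\Hom(E,E)=\C$ and
$\Ext^1(E,E)=0$. If $Q'$ is the quiver of $E^{\perp}$ and $\theta'$ is the restriction of $\theta$, then
$\alpha'$ has $\theta'$-stable representations and
\[
M^{ss}_{\alpha}(Q,\theta)\simeq M^{ss}_{\alpha'}(Q',\theta').
\]
\end{proposition}

\begin{proof}
By \eqref{limit}, a semi-invariant of weight $n\theta+j\sigma$ with $n\geq 0$ and $j>0$ vanishes on $D$.
Therefore
\begin{equation}\label{divide}
SI(Q,\alpha)_{n\theta+j\sigma}=f^j\,SI(Q,\alpha)_{n\theta}.
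\end{equation}
In particular $SI(Q,\alpha)_{\sigma}=\C f$, so $f$ is proportional to some $c^E$. Let $\epsilon$ be the
dimension vector of $E$. As a function of $E$, the determinant $c^E(V)$ is a semi-invariant of weight
$\vartheta=\chi_Q(-,\alpha)$, so $E$ is $\vartheta$-semistable. A proper non-zero subrepresentation with
$\vartheta=0$ would split $f$ into two factors of non-zero weight. As $f$ is irreducible, $E$ is
$\vartheta$-stable. By reciprocity and the generalized Fulton conjecture, $M^{ss}_{\epsilon}(Q,\vartheta)$
is a point. Hence $\chi_Q(\epsilon,\epsilon)=1$ and $\Ext^1(E,E)=0$.

By \eqref{perp}, $SI(Q',\alpha')_{n\theta'}$ is the space of semi-invariants of weight $n\theta$ on the
complement of $D$. By \eqref{divide} these have no poles along $D$, which gives the isomorphism. Finally,
a $\theta$-stable representation lies in $E^{\perp}$ and is clearly $\theta'$-stable.
\end{proof}

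After restriction to the support of $\alpha'$ we have a new setting with fewer vertices. The numbers
$\gcd(\alpha)$ and $\chi_Q(\alpha,\alpha)$ are unchanged, and hence so is the property of being special.
After finitely many steps we reach a {\em reduced} setting, that is, one without removable hypersurfaces.
By proposition~\ref{removable}, in a reduced setting
\begin{itemize}
\item the unstable locus has codimension at least two, and
\item so has the non-stable locus, except for $Z_{\beta}$ in the special case.
\end{itemize}
Thus a reduced setting which is not special is amply stable in the sense of \cite{RS}.

\section{The singular locus.}

In this section we prove theorem~\ref{thmA} and all of theorem~\ref{thmB} except the description of the
fivefolds.

Consider first a special setting. Its proportional non-stable points are the sums $W_1\oplus W_2$ of two
stable representations of dimension vector $\beta$.
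\begin{itemize}
\item If $W_1\not\simeq W_2$, the local quiver has two loops at each vertex and arrows $x,y$ in opposite
directions. The quotient is $\C^5$, and the non-stable locus is the smooth divisor $xy=0$.
\item If $W_1\simeq W_2$, we get pairs $(x,y)$ of $2\times 2$ matrices. The quotient is again $\C^5$, and
the non-stable locus is the normal hypersurface $tr(x_0y_0)^2=tr(x_0^2)\,tr(y_0^2)$, where $x_0,y_0$ are
the traceless parts.
\end{itemize}
So all proportional points are smooth and $Z_{\beta}$ is indeed a hypersurface. Its image $\Delta$ is a
prime divisor, which pulls back to $Z_{\beta}$ with multiplicity one.

\begin{lemma}\label{factorial}
Let $(Q,\alpha,\theta)$ be a reduced setting. Let $\sigma\in\alpha^{\perp}$ be a weight for which all
$\theta$-semistable representations of dimension vector $\alpha$ are semistable, and let
\[
\phi:M^{ss}_{\alpha}(Q,\theta)\longrightarrow M^{ss}_{\alpha}(Q,\sigma)
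\]
be the induced map. If $\phi$ is an isomorphism over a neighborhood $U$ of a $\Q$-factorial point $x$,
then $x$ is proportional.
\end{lemma}

\begin{proof}
Every irreducible invariant hypersurface $H\subset\rep_{\alpha}Q$ either has $\theta$-stable points or is
$Z_{\beta}$. So it maps onto a prime divisor of $M^{ss}_{\alpha}(Q,\theta)$, and different hypersurfaces
have different images.

Let $f$ be the equation of $H$ and $\tau$ its weight. If $f(V_x)\neq 0$, then $\tau$ is trivial on the
stabilizer of $V_x$. If $f(V_x)=0$, then $H$ maps onto a prime divisor of $U$ through $x$. After
shrinking $U$, a multiple of this divisor has an equation $u$. The pullback of $u$ vanishes only along
$H$, so $u/f^c$ is a unit over $U$ for some $c>0$. Again $\tau$ is trivial on the stabilizer, which is
connected.

It remains to see that the weights $\tau$ span $\alpha^{\perp}\otimes\Q$. For any
$\tau'\in\alpha^{\perp}$, a $\theta$-stable representation is $(n\theta+\tau')$-stable for large $n$. So
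a multiple of $n\theta+\tau'$ is the weight of a non-zero semi-invariant, which we factor into
irreducibles.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmA}]
We may assume that the setting is reduced. In the special case smooth points are proportional, by the
lemma with $\sigma=\theta$, and we have seen the converse.

Otherwise the non-stable locus has codimension at least two. Let $\xi$ be a smooth point. The non-simple
locus in $N=\rep_mQ_{\xi}$ is a cone, so it also has codimension at least two, and its complement $N^s$
is simply connected. The cone $\iss_mQ_{\xi}$ is smooth at its vertex, hence is an affine space. The
image $I^s$ of $N^s$ has a complement of codimension at least two, since a hypersurface would pull back
to a hypersurface. Hence $\pi_2(I^s)=0$. Now $N^s\rightarrow I^s$ is a principal bundle for
$GL(m)/\C^*$, and its homotopy sequence gives
\[
0=\pi_1(GL(m)/\C^*)=\Z^l/\Z\,(m_1,\hdots,m_l).
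\]
So $l=1$ and $m_1=1$, that is, $\xi$ is stable.
\end{proof}

We turn to theorem~\ref{thmB}, again for a reduced setting. If $M$ is $\Q$-factorial, then all its points
are proportional by lemma~\ref{factorial}. For indivisible $\alpha$ this says that $M$ is fine, and in
the special case it says that $M$ is smooth. If $\alpha=k\beta$ with $k\geq 2$, there is a stable $W$ of
dimension vector $\beta$. The point $W^{\oplus k}$ is then singular by theorem~\ref{thmA}, unless the
setting is special.

For arbitrary $\alpha$, let the stable factors of a general semistable representation have the distinct
dimension vectors $\gamma_i$, with multiplicities $c_i$. By the $\theta$-stable decomposition theorem of
\cite{DW11} the moduli space is a product of symmetric powers,
\[
M^{ss}_{\alpha}(Q,\theta)\simeq\prod_i\Sym^{c_i}M^{ss}_{\gamma_i}(Q,\theta).
\]
If it is smooth, then so is every factor. A factor with $c_i\geq 2$ can only be smooth if
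$M^{ss}_{\gamma_i}(Q,\theta)$ has dimension at most one. Being normal and unirational, this space is then
a point or $\PP^1$. So the factor is a projective space, which is fine.

\section{Doubled del Pezzo surfaces.}

In this section we compute the semi-invariants of the special settings which come from a reduced setting
for $\beta$.

We start with the quiver $Q_5$ of the introduction and the weight $\theta_5=(-2,-2,-2,-2,-2;5)$. A
representation of dimension vector $\beta$ is stable unless a vector is zero or three of the five points
coincide, and in those cases it is unstable. The moduli space is the del Pezzo surface $S_5$ of degree
five, and $\beta^{\perp}=\Pic S_5$. The ten lines $L_{ij}$ are the loci where two points coincide.

For the dimension vector $2\beta$, the invariants of $SL_2^5$ are generated by the Pl\"ucker vectors
$p_1,\hdots,p_5$, which are isotropic vectors in $\bigwedge^2\C^4$. The $SO_6$-invariants of five vectors
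are generated by their inner products, here the $y_{ij}$. By a dimension count these are algebraically
independent, so
\[
SI(Q_5,2\beta)=\C[\,y_{ij}\mid 1\leq i<j\leq 5\,],
\]
where $y_{ij}$ has weight $L_{ij}$. Five lines lie in $Z_{\beta}$ if they have a common transversal,
that is, if a non-zero isotropic vector is orthogonal to all $p_i$. This means that the Gram determinant
\[
F=\det\,(y_{ij})_{i,j} \qquad (y_{ii}=0,\ y_{ji}=y_{ij})
\]
vanishes. So $F$ is a power of the equation of $Z_{\beta}$. As $F$ has total degree $5$ and degree $2$ in
$y_{12}$, it is that equation. Its weight is $\frac{1}{2}\sum L_{ij}=-K_{S_5}$.

Every del Pezzo surface $S$ of degree at least five is obtained from $S_5$ by contracting disjoint
lines. There are six of them: $\PP^1\times\PP^1$, and $\PP^2$ blown up in at most four general points.
Let $R_S$ be the polynomial ring on those $y_{ij}$ for which $L_{ij}$ is not contracted, graded by the
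classes of their images in $\Pic S$. It has $5+\rho$ variables, where $\rho$ is the Picard number of $S$.
Let $F_S\in R_S$ be obtained from $F$ by setting the other variables equal to $1$. It has weight $-K_S$.
We define the toric variety
\[
X_S=\Proj\bigoplus_n\,(R_S)_{-nK_S}.
\]
We will need the weights of the variables in the following three cases.
\begin{itemize}
\item For $\PP^2$ there are six variables of weight $H$, so $X_S=\PP^5$.
\item For the blow-up $\mathbb{F}_1$ of one point, with exceptional curve $E$, there is one variable of
weight $E$, three of weight $H-E$ and three of weight $H$.
\item For $\PP^1\times\PP^1$ there are three variables of weight $(1,0)$, three of weight $(0,1)$ and one
of weight $(1,1)$.
\end{itemize}

\begin{proposition}\label{polynomial}
Let $(Q,\beta,\theta)$ be a reduced setting with $\chi_Q(\beta,\beta)=-1$ and with smooth moduli space
$S$. Then $S$ is a del Pezzo surface of degree at least five and $\beta^{\perp}=\Pic S$. Moreover there
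is a graded isomorphism $SI(Q,2\beta)\simeq R_S$ under which $Z_{\beta}$ has the equation $F_S$.
\end{proposition}

\begin{proof}
By theorem~\ref{thmA} and its proof, $S$ is fine and the non-stable locus has codimension at least two.
So $\Pic S=\beta^{\perp}$ and $SI(Q,\beta)_L=H^0(S,L)$. The surface $S$ is unirational, and it is rigid
by \eqref{fields}. A rigid rational surface is a del Pezzo surface of degree at least five \cite{BC}.

Let $R=SI(Q,2\beta)$, let $\delta\in R$ be the equation of $Z_{\beta}$, and put
\[
A_S=\bigoplus_{L\in\Pic S}\Sym^2H^0(S,L).
\]
This is the ring of invariants of a reductive group acting on $\rep_{\beta}Q\times\rep_{\beta}Q$, so it
is normal and finitely generated. Evaluation at direct sums gives a graded map $R\rightarrow A_S$. All
weights vanish on $\beta$, so a semi-invariant has the same value on an extension of $W_2$ by $W_1$ as on
$W_1\oplus W_2$. Hence the kernel is $(\delta)$. We claim that
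\begin{equation}\label{restrict}
R/(\delta)=A_S .
\end{equation}

If an element of $A_S$ of weight $L\neq 0$ is non-zero at $(W_1,W_2)$, then both $W_i$ are
$L$-semistable. Hence so is their sum, and some element of $R$ of non-zero weight does not vanish on it.
This shows that
\[
\nu:\Spec A_S\longrightarrow Z=\Spec R/(\delta)
\]
is finite. Let $Z^{ss}$ be the $\theta$-semistable part of $Z$. By lemma~\ref{torsor}, $Z^{ss}$ and
$\nu^{-1}(Z^{ss})$ are principal $T$-bundles over $\Delta$ and $\Sym^2S$ respectively. The map
$\Sym^2S\rightarrow\Delta$ is bijective and $\Delta$ is normal, so $\nu$ is an isomorphism over $Z^{ss}$.
The complement of $\nu^{-1}(Z^{ss})$ has codimension at least two, because this holds for its preimage in
$\rep_{\beta}Q\times\rep_{\beta}Q$. Hence so has the complement of $Z^{ss}$. Finally $R$ is
Cohen--Macaulay by the Hochster--Roberts theorem, and so is $Z$. Regular functions on $Z^{ss}$ therefore
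extend to $Z$, which proves \eqref{restrict}.

For $Q_5$ we obtain $A_{S_5}=\C[y_{ij}]/(F)$, where $y_{ij}$ is the square of the equation of $L_{ij}$.
If $p:S'\rightarrow S''$ contracts a $(-1)$-curve $E$ with equation $s$, then
$H^0(S',L+nE)=H^0(S'',p_*L)$ for large $n$. So $A_{S''}=A_{S'}/(s\otimes s-1)$. It follows that
$A_S=R_S/(F_S)$ for all six surfaces.

Lift the $5+\rho$ variables $y$ of $R_S$ to homogeneous elements of $R$. Together with $\delta$ they
generate $R$, which has dimension $5+\rho$. Hence $R$ is defined by a single homogeneous relation
\[
F_S(y)+\delta\,G(y,\delta)=0 .
\]
At the points of $Z^{ss}$ over the diagonal of $\Sym^2S$, the variety $Z$ is singular, whereas
$\Spec R$ is smooth by lemma~\ref{torsor}. So $G$ does not vanish there. If $G$ has weight $L$, it
restricts on the diagonal to a nowhere vanishing section of $2L$. Thus $L=0$ and $G$ is a non-zero
constant, which finishes the proof.
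\end{proof}

\section{The special fivefolds.}

In this section we complete the proof of theorem~\ref{thmB}. A setting which is reduced for $2\beta$ need
not be reduced for $\beta$. We will see that the difference is concentrated at finitely many points.

\begin{theorem}\label{list}
Let $M$ be the moduli space of a special setting, and assume that $M$ is smooth. Then for some del Pezzo
surface $S$ of degree at least five, $M$ is obtained from $X_S$ as follows.
\begin{enumerate}
\item The finitely many singular points of $X_S$ are cones over $\PP^2\times\PP^2$. Each is resolved by
one of its two small resolutions or by blowing it up.
\item At most one smooth point is blown up. This happens only if $S$ is $\PP^2$, $\mathbb{F}_1$ or
$\PP^1\times\PP^1$, and the point lies in the open orbit of $\Aut^0(X_S)$.
\end{enumerate}
There are finitely many such varieties, and all are toric.
\end{theorem}

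We may assume that $(Q,2\beta,\theta)$ is reduced. All points of $M$ are proportional, so all semistable
representations of dimension vector $\beta$ are stable. Hence $S=M^{ss}_{\beta}(Q,\theta)$ is smooth and
$\Delta\simeq\Sym^2S$. Let $\delta$ be the equation of $Z_{\beta}$ and $\sigma$ its weight. As the
unstable locus has codimension at least two,
\[
H^0(M,n\Delta)=SI(Q,2\beta)_{n\sigma}.
\]

\begin{lemma}\label{contract}
There is a birational morphism $\phi:M\rightarrow X=M^{ss}_{2\beta}(Q,\sigma)$ which is an isomorphism
over a neighborhood of the ample divisor $\phi(\Delta)$. Moreover $X\simeq X_S$, and $\phi(\Delta)$ is
defined by $F_S$.
\end{lemma}

\begin{proof}
Apply proposition~\ref{remove} repeatedly to $(Q,\beta,\theta)$, until a reduced setting
$(Q',\beta',\theta')$ is reached. Its moduli space is $S$, and all $\theta$-stable representations of
dimension vector $\beta$ belong to the subcategory of representations of $Q'$. By \eqref{perp}, the
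representations of dimension vector $2\beta$ in this subcategory form an open set
\[
\mathcal{U}\simeq GL(2\beta)\times^{GL(2\beta')}\rep_{2\beta'}Q'.
\]
It contains the closed orbits over $\Delta$, and hence all of $\pi^{-1}(\Delta)$. The irreducible
hypersurface $Z_{\beta}\cap\mathcal{U}$ corresponds to $Z_{\beta'}$.

By proposition~\ref{polynomial}, $\Oscr(\Delta)$ therefore pulls back to $(-K_S)\boxtimes(-K_S)$ on
$S\times S$. So $\Delta$ has an ample normal bundle. By \cite[III.4.2]{Hartshorne}, a multiple of
$\Delta$ is base point free and defines a birational morphism which is an isomorphism over a neighborhood
of the image of $\Delta$. This is $\phi$.

The complement of $\mathcal{U}$ has a closed image in $M$, and hence in $X$. It misses the ample divisor,
so its image in $X$ is finite. A semi-invariant of weight $n\sigma$ on $\mathcal{U}$ thus defines a
section of $\Oscr(n\phi(\Delta))$ outside a finite set, and this section extends because $X$ is normal.
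Hence $SI(Q,2\beta)_{n\sigma}=(R_S)_{-nK_S}$.
\end{proof}

From now on we write $\Delta$ also for $\phi(\Delta)$. By lemma~\ref{factorial} all points of
$\Delta\subset X$ are proportional. The points of $X$ which are not proportional form a closed set
disjoint from $\Delta$, so they are finite in number. The remaining points of $X-\Delta$ are
$\sigma$-stable. They are smooth, and $\phi$ is an isomorphism over them.

Let $x$ be one of the finitely many points which are not proportional. All nearby points are stable, so
every non-zero semi-simple representation of the local quiver setting is simple. An oriented cycle
without repetitions gives such a representation. Hence all multiplicities are $1$, and every such cycle
visits all vertices. Therefore $Q_x$ is an oriented cycle of length $l\geq 2$ with $k_i\geq 1$ arrows from
$i$ to $i+1$. The quotient is the cone over the Segre product $\prod_i\PP^{k_i-1}$, and
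\[
\sum_i(k_i-1)=\dim X-1=4 .
\]
If $\gamma_i$ is the dimension vector of the $i$-th summand, then
\[
1-k_i=\sum_j\chi_Q(\gamma_i,\gamma_j)=2\,\chi_Q(\gamma_i,\beta),
\]
so all $k_i$ are odd. This leaves two cases. Either two of the $k_i$ equal $3$ and the others $1$, and $x$
is the vertex of the cone over $\PP^2\times\PP^2$. Or one $k_i$ equals $5$ and the others $1$, and $x$ is
smooth.

As the $\theta$-unstable locus has codimension at least two, $M$ is the relative $\Proj$ over $X$ of the
semi-invariants of weights $n\theta$. In the \'etale chart at $x$ it is given by the corresponding
semi-invariants of $Q_x$. For some $e_i\geq 0$ with minimum $0$, those of weight $n\theta$ are the sums of
polynomials of multidegree
\[
(ne_1+d,\hdots,ne_l+d),\qquad d\geq 0,
\]
in the $l$ groups of arrows. So $M$ is locally the closure of the graph of the projection from the cone
to $\prod_{e_i>0}\PP^{k_i-1}$. In the first case this is a small resolution or the blow-up, because $M$ is
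smooth. In the second case it is an isomorphism or the blow-up. This proves (1).

Let $P$ be the set of smooth points of $X$ which are blown up, and let $\mathfrak{v}$ be the space of
vector fields on $X$ which are tangent to $\Delta$.

\begin{lemma}\label{points}
Evaluation $\mathfrak{v}\rightarrow\bigoplus_{x\in P}T_xX$ is surjective, and
$\dim\mathfrak{v}\leq\dim H^0(S,T_S)$.
\end{lemma}

\begin{proof}
Let $\mathfrak{g}$ be the Lie algebra of $GL(2\beta)/\C^*$. The infinitesimal action gives an injective
map of coherent sheaves on $M$,
\[
\pi_*(\Oscr\otimes\mathfrak{g})^{GL(2\beta)}\longrightarrow
\pi_*(\Oscr\otimes\rep_{2\beta}Q)^{GL(2\beta)} .
\]
By lemma~\ref{vanishing} neither sheaf has higher cohomology, so the cokernel $\Tscr$ has
$H^1(M,\Tscr)=0$. Invariant vector fields act on invariant functions. This gives a map
$\Tscr\rightarrow T_M$, which is an isomorphism outside $\Delta$. Its image is tangent to $\Delta$, since
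an invariant vector field is tangent to the subspace $\rep_{\beta}Q\times\rep_{\beta}Q$, which is the
fixed locus of a torus.

Near $x\in P$ the sheaf $\phi_*\Tscr$ consists of the vector fields vanishing at $x$. Let $\Tscr'$ be
$T_X$ near $P$ and $\phi_*\Tscr$ elsewhere. Then
\[
0\rightarrow\phi_*\Tscr\rightarrow\Tscr'\rightarrow\bigoplus_{x\in P}T_xX\rightarrow 0
\]
is exact and $H^1(X,\phi_*\Tscr)\subset H^1(M,\Tscr)=0$. This proves the first assertion.

For the second we view $X=X_S$ as a moduli space for $Q'$. The summands of a point of $\Delta$ are
$\sigma$-stable for $Q$, hence also for $Q'$. By lemma~\ref{torsor}, the semistable part of $\Spec R_S$
is thus a principal $T$-bundle over the complement $X^{\circ}$ of a finite set disjoint from $\Delta$.
Every variable $y$ restricts to an element of $\Sym^2H^0(S,L)$ with $L\neq 0$, so it has zeros over
$\Delta$. Hence the total space of this bundle has a complement of codimension at least two. As $X$ is a
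toric fivefold, $H^1(X^{\circ},\Oscr)=0$. So every vector field on $X$ lifts to a derivation $\partial$ of
$R_S$ of weight zero.

An element of $\mathfrak{v}$ restricts to a vector field on $\Sym^2S$. This lifts to $S\times S$, the
covering being \'etale in codimension one, and so comes from $H^0(S,T_S)$. Suppose that the restriction
is zero. After subtracting an element of the Lie algebra of $T$, we may assume that $\partial$ induces
zero on $R_S/(F_S)$. Then $F_S$ divides every $\partial y$. A line on $S_5$ meets three other lines, so
the weight of $y$ has anticanonical degree at most $4$. That of $F_S$ has degree $K_S^2\geq 5$. Hence
$\partial=0$.
\end{proof}

We can now finish the proof of the theorem. The lemma gives
\[
5\,\#P\leq\dim H^0(S,T_S)=2K_S^2-10\leq 8 .
\]
So $P$ has at most one point. If it has one, then $K_S^2\geq 8$ and the point has an open orbit. This
proves (2) and the finiteness.

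The resolutions in (1) are equivariant for $\Aut^0(X_S)$. To see that $M$ is toric, it remains to find a
torus fixed point in the open orbit for the three surfaces in (2). We use the weights listed in the
previous section.
\begin{itemize}
\item For $\PP^2$ the assertion is clear.
\item For $\mathbb{F}_1$, we can make the coordinates of weight $H$ of a general point vanish, by adding
to them products of coordinates of weights $E$ and $H-E$.
\item For $\PP^1\times\PP^1$, we can make the coordinate of weight $(1,1)$ vanish, by adding a bilinear
form in the others.
\end{itemize}
In the last two cases a linear substitution then leaves only two non-zero coordinates, with independent
weights. Such a point is fixed by the torus of $X_S$. \qed

\section{Five lines in space.}

In this section we show that the fivefolds in theorem~\ref{thmB} are really needed. Take the quiver
$Q_5$ and a weight $\theta\in\beta^{\perp}$ close to the ray through $\theta_5$. We choose it so that
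$\theta(\gamma)\neq 0$ for all $0\leq\gamma\leq 2\beta$ which are not multiples of $\beta$.

\begin{theorem}
The moduli space $M=M^{ss}_{2\beta}(Q_5,\theta)$ of five weighted lines in $\PP^3$ is smooth. It is not
isomorphic to a fine moduli space of any quiver without oriented cycles.
\end{theorem}

\begin{proof}
All points of $M$ are proportional, so $M$ is smooth. By lemma~\ref{torsor} it is the quotient of an open
subset of $\Spec\C[y_{ij}]$ by a free action of the five-dimensional torus $T$. Each $y_{ij}$ vanishes at
the semistable points $W_1\oplus W_2$ with $W_1\in L_{ij}$. So the complement of this open set has
codimension at least two, and $M$ is a toric fivefold of Picard number five. Each $y_{ij}$ spans its
weight space. The Euler sequence then gives $\dim H^0(M,T_M)=10-5=5$, so $\Aut^0(M)$ is a torus.

Suppose that $M$ is fine. By sections 3 and 4 it is then the fine moduli space of a reduced setting
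$(Q,\alpha,\theta')$. As $\Pic M=\alpha^{\perp}$, the quiver $Q$ has six vertices. Suppose that an arrow
$a$ has a parallel path $p\neq a$. Then $a\mapsto a+tp$ defines an action of the additive group on $M$,
which is non-trivial by \eqref{fields}. This is impossible, so every arrow is the only path between its
end points. By \eqref{fields} again,
\[
5=\dim H^0(M,T_M)=\#\{\text{arrows}\}-5 .
\]
Thus $Q$ has ten arrows. Its underlying graph has no multiple edges. It has no triangles either, because
a triangle which is not an oriented cycle contains an arrow parallel to a path. But by Mantel's theorem
such a graph on six vertices has at most nine edges.
\end{proof}

\end{document}
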